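\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}
\title[Subgroup growth of Golod--Shafarevich groups]{Golod--Shafarevich groups\\of subexponential subgroup growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 20E07, 20E18}
\keywords{Golod--Shafarevich groups; subgroup growth; abelian quotients; induced modules}

\begin{abstract}
We prove that every Golod--Shafarevich group has a Golod--Shafarevich quotient with at most $2^{n^{o(1)}}$ subgroups of index $n$. This solves a 2012 problem of Mikhail Ershov, for pro-$p$ groups and for abstract groups. Our precise bound shows that a lower bound of Andrei Jaikin-Zapirain cannot be improved.
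\end{abstract}

\maketitle

\section{Introduction}

Evgeny Golod and Igor Shafarevich~\cite{GS} settled the class field tower problem by showing that a pro-$p$ group with few relations is infinite. Their condition is usually stated as follows. Fix a prime $p$, let $F$ be the free pro-$p$ group on a set $X$ of $d$ elements, and let $\deg r$ be the position of $r\in F$ in the Zassenhaus series of $F$. A pro-$p$ group is \emph{Golod--Shafarevich} if it has a presentation $\langle X\mid R\rangle$, with $R$ finite or countable, such that
\begin{equation}\label{eq:GS}
1-d\tau+\sum_{r\in R}\tau^{\deg r}<0
\end{equation}
for some $0<\tau<1$. A finitely generated abstract group is Golod--Shafarevich if its pro-$p$ completion is.

These groups resemble free groups in many respects. For instance, the pro-$p$ ones contain non-abelian free pro-$p$ subgroups~\cite{Z}, and the abstract ones are non-amenable~\cite{E1}. A non-abelian free pro-$p$ group has exponential subgroup growth, and one may wonder whether this property also follows from~\eqref{eq:GS}. Among the open questions closing his survey~\cite{E2}, Mikhail Ershov asks for a Golod--Shafarevich group of \emph{subexponential} subgroup growth. We refer to~\cite{E2,LS} for the background.

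The earlier results on this question are lower bounds. Write $a_n(G)$ for the number of subgroups of index $n$ in $G$. Jaikin-Zapirain, in an appendix to~\cite{E1}, proved that for every Golod--Shafarevich group $G$ there is $\alpha>0$ with
\begin{equation}\label{eq:lower}
a_{p^k}(G)\ \ge\ p^{\,p^{k^\alpha}}\qquad\text{for infinitely many }k.
\end{equation}
For some classes of groups much more is true. Lackenaby~\cite{L} showed that the fundamental group of a closed hyperbolic $3$-manifold has at least $2^{n/(\sqrt{\log n}\log\log n)}$ subgroups of index at most $n$, for infinitely many $n$. In the other direction, we know of no Golod--Shafarevich group for which a subexponential upper bound has been proved.

Here we solve Ershov's problem, and we find that~\eqref{eq:lower} has the right shape.

\begin{theorem}\label{thrm:main}
Every Golod--Shafarevich group, pro-$p$ or abstract, has a Golod--Shafarevich quotient $\bar G$ with the following property. There is $\gamma<1$ such that, for all large $k$ and for every subgroup $H$ of index $p^k$ in $\bar G$,
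\begin{equation}\label{eq:upper}
a_{p^k}(\bar G)\ \le\ p^{\,p^{k^\gamma}}\qquad\text{and}\qquad |H/H'|\ \le\ p^{\,p^{k^\gamma}}.
\end{equation}
In the abstract case $\bar G$ can be taken to be a residually finite $p$-group, so that it has no other subgroups of finite index. In both cases $a_n(\bar G)\le 2^{n^{o(1)}}$.
\end{theorem}

If the given presentation satisfies~\eqref{eq:GS}, then any $\gamma$ with $\log_d(d\tau)<\gamma<1$ will do. By~\eqref{eq:lower}, a given group does not admit arbitrarily small $\gamma$. However, the exponent can be placed in any subinterval of $(0,1)$ by choosing the group.

\begin{theorem}\label{thrm:sharp}
Let $0<\alpha<\gamma<1$. There exist a $2$-generated Golod--Shafarevich pro-$p$ group, and a $2$-generated residually finite Golod--Shafarevich $p$-group, satisfying both~\eqref{eq:lower} and~\eqref{eq:upper}.
\end{theorem}

In particular, no positive $\alpha$ makes~\eqref{eq:lower} true for all Golod--Shafarevich groups. Our presentations have infinitely many relators; Remark~\ref{rem:fp} says what the method gives with finitely many.

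One step of our proof resembles the argument with which Lucchini, Sabatini and Spiga~\cite{LSS} bound the abelian quotients of transitive groups. They cut an abelian quotient into layers, and they bound each layer as a section, with trivial action, of an induced module. We do this for the point stabilizers of a transitive $p$-group with few generators, keeping track of the depth of each layer. It follows that there are few actions of a given degree and a given depth in the Zassenhaus series. They are so few that a small set of random relators destroys all the deep ones.

Imposing relators of high degree while preserving~\eqref{eq:GS} is a classical device~\cite{G,W}. Smoktunowicz used additional relations to exclude slowly growing images of Golod--Shafarevich algebras (see the discussion in~\cite{BS}). Our Lemma~\ref{l:key} is closely related to the weighted Schreier formula of Ershov and Jaikin-Zapirain~\cite{EJ}.

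\section{Preliminaries}\label{preliminaries}

In a pro-$p$ group, subgroups are closed and generation is topological. We write $d(G)$ for the minimal number of generators of $G$, and $\Phi(G)$ for its Frattini subgroup.

Let $G$ be a finitely generated pro-$p$ group, possibly finite, and let $I$ be the augmentation ideal of its completed group algebra over $\Fp$. The Zassenhaus series of $G$ is
$$D_i=D_i(G):=\{g\in G\mid g-1\in I^i\}\qquad(i\ge 1),$$
and $\deg g:=\sup\{i\mid g\in D_i\}$. The $D_i$ are open normal subgroups, and every open subgroup contains one of them. They satisfy $[D_i,D_j]\le D_{i+j}$ and $D_i^p\le D_{pi}$, and an epimorphism $G\to\bar G$ maps $D_i(G)$ onto $D_i(\bar G)$. These facts can be found in~\cite[Chapters~11 and~12]{DDMS}.

\begin{lemma}\emph{(See~\cite{J,Q}.)}\label{l:JQ}
Let $P$ be a finite $p$-group. Commutators and $p$-th powers make $\fg:=\bigoplus_i D_i/D_{i+1}$ a graded restricted Lie algebra. The map $gD_{i+1}\mapsto (g-1)+I^{i+1}$ extends to an isomorphism from the restricted enveloping algebra $u(\fg)$ onto $\bigoplus_i I^i/I^{i+1}$.
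\end{lemma}

In particular, if $P$ is $d$-generated, then $u(\fg)$ is generated by $d$ elements of degree one, and $\dim\fg_i\le d^i$.

Given $H\le P$, consider the graded restricted subalgebra
$$\fh:=\bigoplus_i (H\cap D_i)D_{i+1}/D_{i+1}$$
of $\fg$, and set $e_i:=\dim\fg_i/\fh_i$. We have $|H|=p^{\dim\fh}$, and hence $|P:H|=p^{\sum_i e_i}$. Choose an ordered homogeneous basis of $\fg$ which begins with a basis of $\fh$. Let $\mathcal B$ be the set of ordered monomials, with exponents less than $p$, in the basis vectors outside $\fh$. The Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{eq:PBW}
u(\fg)=\bigoplus_{b\in\mathcal B}u(\fh)\,b .
\end{equation}
Finally, let $M:=\Fp\uparrow_H^P=\Fp\otimes_{\Fp H}\Fp P$ be the permutation module, and put
$$h_M(t):=\sum_{i\ge 0}\dim(MI^i/MI^{i+1})\,t^i .$$
We recall the description of the layers of $M$.

\begin{lemma}\emph{(See also~\cite{A}.)}\label{l:layers}
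The dimension of $MI^i/MI^{i+1}$ is the number of elements of $\mathcal B$ of degree $i$. Thus
$$h_M(t)=\prod_{i\ge 1}\left(1+t^i+\cdots+t^{(p-1)i}\right)^{e_i}.$$
\end{lemma}
\begin{proof}
Lift the basis of $\fg$ to elements $g_1,g_2,\ldots$ of $P$, lifting the basis of $\fh$ inside $H$. By Lemma~\ref{l:JQ}, the ordered products $\prod_l(g_l-1)^{a_l}$ with $0\le a_l<p$ and $\sum_l a_l\deg g_l\ge i$ form a basis of $I^i$. The natural map $\Fp P\to M$ sends $I^i$ onto $MI^i$, and it kills every product having a factor $g_l-1$ with $g_l\in H$. The other products are indexed by $\mathcal B$. Their images span $M$ and there are $|P:H|$ of them, so they form a basis of $M$.
\end{proof}

\begin{remark}{\rm
As $P$ acts trivially on $MI^i/MI^{i+1}$, the dimension of this layer is the minimal number of generators of the submodule $MI^i$ of an induced module. By~\cite[Lemma~4]{LMM} it is $O(n/\sqrt{\log n})$, where $n=|P:H|\ge 2$. This is the estimate used in~\cite{LSS}. It treats all layers alike, and it is too weak for our purposes. When $P$ has few generators, the inequalities $e_i\le d^i$ make the first layers very much smaller, and these are the only layers that we shall need.
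}\end{remark}

The last ingredient, used only for Theorem~\ref{thrm:sharp}, is the Golod--Shafarevich theorem. Combined with Jennings' product formula, it takes the following form.

\begin{lemma}\emph{(See~\cite{E2}.)}\label{l:GS}
If a pro-$p$ group has a presentation satisfying~\eqref{eq:GS}, then the series $\sum_i\dim(D_i/D_{i+1})\,\tau^i$ diverges.
\end{lemma}

\section{Proof of Theorem~\ref{thrm:main}}

We keep the notation of Section~\ref{preliminaries}. Our first lemma bounds the largest elementary abelian quotient of $H$ by the first layers of $M$.

\begin{lemma}\label{l:key}
Let $P$ be a $d$-generated finite $p$-group with $D_{j+1}(P)=1$, let $H\le P$ and let $M=\Fp\uparrow_H^P$. Then
$$d(H)\ \le\ d\sum_{i<j}\dim(MI^i/MI^{i+1}).$$
\end{lemma}
\begin{proof}
Let $\Phi(\fh)$ be the ideal of $\fh$ spanned by the brackets and the $p$-th powers. Homogeneous elements which form a basis of $\fh$ modulo $\Phi(\fh)$ generate $\fh$. Lift them to $H$. The lifts generate a subgroup whose associated subalgebra is $\fh$, and so they generate $H$. Therefore
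\begin{equation}\label{eq:dH}
d(H)\le\dim\fh/\Phi(\fh).
\end{equation}

Put $U:=u(\fg)$ and $V:=u(\fh)$, and let $U^+$ and $V^+$ be their augmentation ideals. Regard $\Fp\oplus\fh/\Phi(\fh)$ as an algebra in which the second summand has square zero. The projection $\fh\to\fh/\Phi(\fh)$ extends to a homomorphism from $V$ to this algebra. Hence $\fh/\Phi(\fh)$ is a graded quotient of $V^+/(V^+)^2$. Moreover, by~\eqref{eq:PBW},
$$U^+=V^+\oplus\bigoplus_{b\in\mathcal B\setminus\{1\}}Vb$$
as graded left $V$-modules. It follows that $V^+/(V^+)^2$ is a graded direct summand of $U^+/V^+U^+$.

Now consider the induced module $\bar M:=\Fp\otimes_VU=U/V^+U$. By~\eqref{eq:PBW} and Lemma~\ref{l:layers}, its component $\bar M_i$ of degree $i$ has the same dimension as $MI^i/MI^{i+1}$. Let $\xi_1,\ldots,\xi_d$ be generators of $U$ of degree one. Since $U^+=\sum_lU\xi_l$, the map
$$\bar M^d\longrightarrow U^+/V^+U^+,\qquad (u_1,\ldots,u_d)\longmapsto\sum_l u_l\xi_l,$$
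is well defined and surjective, and it raises degrees by one. Thus the component of degree $i$ of $\fh/\Phi(\fh)$ is a section of $(\bar M_{i-1})^d$. As $D_{j+1}=1$, this component vanishes for $i>j$. Summing over $1\le i\le j$ and using~\eqref{eq:dH} completes the proof.
\end{proof}

Next we estimate these layers, and we count subgroups. Given $d\ge 2$ and $1/d<\theta<1$, define
\begin{equation}\label{eq:f}
\delta:=\log_d(d\theta),\qquad c:=\frac{1}{1-\theta}\left(1+\frac{d\theta}{d\theta-1}\right),\qquad f(k,j):=kd\,\theta^{-j}\exp(ck^\delta).
\end{equation}
Observe that $0<\delta<1$, and that $f(k,j)\ge 1$ for $k,j\ge 1$.

\begin{lemma}\label{l:count}
Let $P$ be a $d$-generated finite $p$-group with $D_{j+1}(P)=1$, and let $k\ge 1$. Then
\begin{enumerate}
\item\label{enu1} $d(H)\le f(k,j)/k$ for every subgroup $H$ of index at most $p^k$,
\item\label{enu2} $a_{p^k}(P)\le p^{f(k,j)}$.
\end{enumerate}
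\end{lemma}
\begin{proof}
Let $H$ be as in~\eqref{enu1}. Then $\sum_ie_i\le k$ and $e_i\le d^i$. With $J:=\lfloor\log_dk\rfloor$ we have $(d\theta)^J\le k^\delta$ and $k\theta^{J+1}\le k^\delta$, whence
$$\sum_i e_i\theta^i\le\sum_{i\le J}(d\theta)^i+k\theta^{J+1}\le\left(\frac{d\theta}{d\theta-1}+1\right)k^\delta .$$
From Lemma~\ref{l:layers} and the inequality $(1-x)^{-1}\le\exp(x/(1-x))$, we obtain
$$h_M(\theta)\le\prod_i(1-\theta^i)^{-e_i}\le\exp\left(\frac{1}{1-\theta}\sum_ie_i\theta^i\right)\le\exp(ck^\delta).$$
The sum in Lemma~\ref{l:key} is at most $\theta^{-j}h_M(\theta)$, and~\eqref{enu1} follows.

Every subgroup of index $p^k$ is reached from $P$ by passing $k$ times to a maximal subgroup, and a $p$-group $H$ has fewer than $p^{d(H)}$ maximal subgroups. So~\eqref{enu2} follows from~\eqref{enu1}.
\end{proof}

We can now choose the relators.

\begin{lemma}\label{l:relators}
Let $G$ be a $d$-generated pro-$p$ group, with $d\ge 2$, and let $\Gamma$ be a dense subgroup of $G$. Let $1/d<\tau<1$, let $\log_d(d\tau)<\gamma<1$ and let $\varepsilon>0$. There are finite sets $S_j\subseteq\Gamma\cap D_j(G)$, for $j\ge 1$, such that
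\begin{enumerate}
\item\label{enu3} $\sum_j|S_j|\tau^j<\varepsilon$,
\item\label{enu4} every pro-$p$ quotient $\bar G$ of $G$ in which all the elements of all the $S_j$ become trivial satisfies~\eqref{eq:upper} for all large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\theta$ with $\tau<\theta<d^{\gamma-1}$ and use the notation~\eqref{eq:f}. Note that $\delta<\gamma$.

For $k,j\ge 1$, let $\mathcal U_{k,j}$ be the set of subgroups of index $p^k$ in $G$ which contain $D_{j+1}$ but not $D_j$. Lemma~\ref{l:count}, applied to $G/D_{j+1}$, gives $|\mathcal U_{k,j}|\le p^{f(k,j)}$. Pick $s:=\lfloor f(k,j)\rfloor+1$ elements of $D_j/D_{j+1}$ independently and uniformly at random. For a fixed $H\in\mathcal U_{k,j}$, the group $(H\cap D_j)/D_{j+1}$ is a proper subgroup of $D_j/D_{j+1}$, so it contains all of them with probability at most $p^{-s}$. As $|\mathcal U_{k,j}|\,p^{-s}<1$, for some choice this happens for no $H\in\mathcal U_{k,j}$. Since $\Gamma$ is dense, the chosen cosets have representatives in $\Gamma$. We have found a set
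$$S_{k,j}\subseteq\Gamma\cap D_j,\qquad |S_{k,j}|\le 2f(k,j),$$
which is contained in no member of $\mathcal U_{k,j}$.

Let $L\ge 1$, and let $S_j$ be the union of the sets $S_{k,j}$ with $Lk^\delta\le j$. Then
$$\sum_j|S_j|\tau^j\le\sum_{k\ge 1}\ \sum_{j\ge Lk^\delta}2f(k,j)\tau^j\le\frac{2d}{1-\tau/\theta}\sum_{k\ge 1}k\left(\exp(c)\,(\tau/\theta)^{L}\right)^{k^\delta}.$$
Since $\tau<\theta$ and $\delta>0$, the right hand side is finite for large $L$ and tends to $0$ as $L\to\infty$. We fix $L$ so that~\eqref{enu3} holds.

Let $\bar G$ be as in~\eqref{enu4}, and set $j_k:=\lfloor Lk^\delta\rfloor$. We claim that, for $k\ge 1$,
\begin{equation}\label{eq:depth}
\text{every subgroup of index $p^k$ in $\bar G$ contains $D_{j_k+1}(\bar G)$.}
\end{equation}
Indeed, let $H$ be the preimage in $G$ of such a subgroup, and let $j$ be minimal with $D_{j+1}(G)\le H$. Then $j\ge 1$ and $H\in\mathcal U_{k,j}$, so $S_{k,j}\not\subseteq H$. On the other hand, $S_j\subseteq H$. Therefore $j<Lk^\delta$, which proves~\eqref{eq:depth}.

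From~\eqref{eq:depth} and Lemma~\ref{l:count}, applied to $\bar G/D_{j_k+1}(\bar G)$, we get
\begin{equation}\label{eq:aux1}
a_{p^k}(\bar G)\le p^{f(k,j_k)}.
\end{equation}

Now let $H$ be a subgroup of index $p^k$ in $\bar G$. Its maximal subgroups have index $p^{k+1}$ in $\bar G$, so $\Phi(H)$ contains $D_{j_{k+1}+1}(\bar G)$ by~\eqref{eq:depth}. Hence Lemma~\ref{l:count} yields $d(H)\le f(k,j_{k+1})/k$. Suppose that $H$ has a cyclic quotient $H/K$ of order $p^e>1$, generated by $xK$. The element $x^{p^{e-1}}$ lies in $D_{p^{e-1}}(\bar G)$ but not in $K$. Applying~\eqref{eq:depth} to $K$, we deduce
$$p^{e-1}\le j_{k+e}\le L(k+e).$$
If $e>k$, this gives $2^{e-1}\le 2Le$, which bounds $e$, and hence $k$, in terms of $L$. So for large $k$ the group $H/H'$ has exponent at most $p^k$, and
\begin{equation}\label{eq:aux2}
|H/H'|\le p^{k\,d(H)}\le p^{f(k,j_{k+1})}.
\end{equation}
Finally, $f(k,j_k)\le f(k,j_{k+1})=\exp(O(k^\delta))$, and this is at most $p^{k^\gamma}$ for large $k$. Thus~\eqref{eq:aux1} and~\eqref{eq:aux2} give~\eqref{enu4}.
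\end{proof}

We are ready to prove Theorem~\ref{thrm:main}. We treat the two kinds of group in turn.

\smallskip
\noindent\textsc{The pro-$p$ case:}
\smallskip

\noindent Let $G=\langle X\mid R\rangle$ satisfy~\eqref{eq:GS}. Then $d\tau>1$, and in particular $d\ge 2$. Fix $\gamma$ with $\log_d(d\tau)<\gamma<1$, and choose $\varepsilon>0$ with
\begin{equation}\label{eq:slack}
1-d\tau+\sum_{r\in R}\tau^{\deg r}+2\varepsilon<0.
\end{equation}
Apply Lemma~\ref{l:relators} with $\Gamma=G$, and let $\bar G$ be the quotient of $G$ by the normal subgroup generated by the sets $S_j$. Each element of $S_j$ lifts to an element of $D_j(F)$. Adding these lifts to $R$ gives a presentation of $\bar G$, and it increases the left hand side of~\eqref{eq:GS} by less than $\varepsilon$. So $\bar G$ is Golod--Shafarevich, and it satisfies~\eqref{eq:upper}.

\smallskip
\noindent\textsc{The abstract case:}
\smallskip

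\noindent Let $G$ be the pro-$p$ completion of the given abstract group, and let $\Gamma$ be the image of that group in $G$. Take $\gamma$ and $\varepsilon$ as above, and apply Lemma~\ref{l:relators} to $G$ and $\Gamma$. As $\Gamma$ is countable, we may choose positive integers $m_g$, for $g\in\Gamma$, with
$$\sum_{g\in\Gamma}\tau^{p^{m_g}}<\varepsilon.$$
Let $S\subseteq\Gamma$ consist of the elements of the sets $S_j$ together with the elements $g^{p^{m_g}}$. Let $G_1$ be the quotient of $G$ by the closed normal subgroup generated by $S$. Since $g^{p^m}\in D_{p^m}(G)$, it follows from~\eqref{eq:slack} that $G_1$ is Golod--Shafarevich. By Lemma~\ref{l:relators}, it satisfies~\eqref{eq:upper}.

Let $\bar G$ be the image of $\Gamma$ in $G_1$. This is a residually finite $p$-group and a quotient of the given group. Because $S\subseteq\Gamma$, the pro-$p$ completion of $\bar G$ is $G_1$, and so $\bar G$ is Golod--Shafarevich. All the finite quotients of $\bar G$ are $p$-groups. Hence taking closures is a bijection, preserving indices, between the subgroups of finite index in $\bar G$ and the open subgroups of $G_1$. If $H$ has finite index in $\bar G$, then $H/H'$ is a finitely generated abelian $p$-group. It is therefore finite, and it coincides with the abelianization of the closure of $H$. Thus $\bar G$ satisfies~\eqref{eq:upper}.

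\smallskip
In both cases, the last assertion of the theorem holds because $p^{k^\gamma}=n^{o(1)}$ for $n=p^k$. \qed

\section{Proof of Theorem~\ref{thrm:sharp}}

We need Jaikin-Zapirain's bound~\eqref{eq:lower} with an explicit exponent. The result is due to him~\cite{E1}; we include a proof in order to track the constants.

\begin{lemma}\label{l:lower}
Let $G=\langle X\mid R\rangle$ be a pro-$p$ group whose presentation satisfies~\eqref{eq:GS} both at $\tau$ and at $\tau_0$, where $0<\tau_0<\tau<1$. Then~\eqref{eq:lower} holds whenever $0<\alpha<1-\log\tau/\log\tau_0$.
\end{lemma}
\begin{proof}
Write $X=\{x_1,\ldots,x_d\}$ and $\kappa:=d\tau-1-\sum_r\tau^{\deg r}>0$. Let $N$ be an open normal subgroup of $G$, let $A:=\Fp[G/N]$ and let $I$ be the augmentation ideal of $A$. We first show that
\begin{equation}\label{eq:dN}
d(N)\ge 1+\kappa\,h_A(\tau).
\end{equation}

Consider the surjection $\partial:A^d\to I$ given by $(u_l)\mapsto\sum_lu_l(x_l-1)$. For $r\in R$, let $v_r\in\ker\partial$ be the vector of Fox derivatives of $r$. Its entries lie in $I^{\deg r-1}$. The standard exact sequence of the relation module (see~\cite[Section~5.6]{NSW}) gives
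$$N/\Phi(N)\cong\ker\partial\Big/\sum_{r\in R}Av_r .$$
Put $b_m:=\dim A/I^m$, with $b_m:=0$ for $m\le 0$, and let $m\ge 1$. As $\partial$ maps $(I^{m-1})^d$ onto $I^m$, the image of $\ker\partial$ in $(A/I^{m-1})^d$ is the kernel of the induced surjection onto $I/I^m$. So this image has dimension $db_{m-1}-b_m+1$. The image of $Av_r$ has dimension at most $b_{m-\deg r}$. Therefore
$$db_{m-1}-b_m-\sum_{r\in R}b_{m-\deg r}\le d(N)-1.$$
Multiply by $\tau^m$ and sum over $m\ge 1$. Since $\sum_mb_m\tau^m=h_A(\tau)\,\tau/(1-\tau)$, we obtain~\eqref{eq:dN}.

Choose $\lambda$ with $1<\lambda<1/\tau_0$ and $\beta:=1-\log(1/\tau)/\log\lambda>\alpha$. By Lemma~\ref{l:GS}, applied at $\tau_0$, we have $\dim D_j/D_{j+1}\ge\lambda^j$ for infinitely many $j$. For such a $j$, take $N:=D_{j+1}$ and write $|G:N|=p^k$. Then $k\ge\lambda^j$, and so $k\tau^j\ge k^\beta$. Lemma~\ref{l:layers}, with $P=G/N$ and $H=1$, gives
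$$h_A(\tau)\ge(1+\tau^j)^k\ge 2^{k\tau^j}\ge 2^{k^\beta}.$$
The group $N$ has at least $p^{d(N)-1}$ maximal subgroups. By~\eqref{eq:dN},
$$\log_pa_{p^{k+1}}(G)\ge\kappa\,2^{k^\beta},$$
and this exceeds $p^{(k+1)^\alpha}$ when $k$ is large.
\end{proof}

Now let $0<\alpha<\gamma<1$. Choose $\tau$ with $\alpha<\log_2(2\tau)<\gamma$. As $\tau_0$ decreases to $1/2$, the quantity $1-\log\tau/\log\tau_0$ tends to $\log_2(2\tau)$. So we may fix $\tau_0\in(1/2,\tau)$ for which it exceeds $\alpha$.

Carry out either construction in the proof of Theorem~\ref{thrm:main}, starting from the free group of rank $2$, with this $\tau$ and with $2\varepsilon<2\tau_0-1$. The resulting group satisfies~\eqref{eq:upper}. Its pro-$p$ presentation has
$$\sum_r\tau_0^{\deg r}\le\sum_r\tau^{\deg r}<2\tau_0-1<2\tau-1,$$
so it satisfies~\eqref{eq:GS} at $\tau_0$ and at $\tau$. Lemma~\ref{l:lower} gives~\eqref{eq:lower} for the pro-$p$ group, and the abstract group has the same numbers $a_n$ as its pro-$p$ completion. \qed

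\begin{remark}\label{rem:fp}{\rm
Suppose that a pro-$p$ group $G$ has a finite presentation satisfying~\eqref{eq:GS}, and let $\eta>0$. Construct $\bar G$ as above, and choose $m$ such that $d(H)\le\eta p^m$ for every subgroup $H$ of index $p^m$ in $\bar G$. The group $G$ has only finitely many subgroups of index at most $p^{m+1}$. Hence finitely many of the new relators already define a Golod--Shafarevich group $G_0$ with the same subgroups of index at most $p^{m+1}$ as $\bar G$. By Schreier's formula, $d(H)\le\eta|G_0:H|$ for every open subgroup $H$ of index at least $p^m$ in $G_0$, and so $a_n(G_0)=O(p^{\eta n})$. Thus the exponential rate of subgroup growth of a finitely presented Golod--Shafarevich pro-$p$ group can be arbitrarily small. We do not know whether such a group can have subexponential subgroup growth.
}\end{remark}

\end{document}
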